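# A short proof of Γ-convergence for Ginzburg-Landau functionals on grid graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Gennip and Bertozzi showed that two scalings of the Ginzburg-Landau functional on a square grid Γ-converge, as the mesh size and the interface parameter vanish together, to the anisotropic and the isotropic total variation. We give a short proof of this theorem, including compactness. Each lower bound follows from one inequality between the values at the two ends of an edge. The upper bounds follow by averaging. The proof uses no interpolation, no geometry of interfaces, and not the continuum Modica-Mortola theorem. The Γ-limits are obtained in every dimension and for every continuous double well potential.

**AMS Subject Classifications:** 49J45, 35R02, 35Q56

## 1. Introduction

### 1.1 The continuum functional

Let $W\ge0$ be a potential with wells at $0$ and $1$. Phase separation on the flat torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ is commonly modelled by

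$$F^{GL}_\varepsilon(u):=\int_{\mathbb T^d}\Big(\varepsilon|\nabla u|^2+\frac1\varepsilon W(u)\Big).$$

By the theorem of Modica and Mortola [10, 11], its Γ-limit as $\varepsilon\to0$ is finite only on binary functions, where it equals the total variation multiplied by

$$\sigma:=2\int_0^1\sqrt{W(s)}\,ds .$$

### 1.2 Two scalings on the square grid

On the periodic grid with $N^d$ nodes, van Gennip and Bertozzi [8] compare a graph based functional with a finite difference discretization of $F^{GL}_\varepsilon$:

$$h_{N,\varepsilon}(u):=N^{1-d}\sum_i\sum_{j=1}^d(u_{i+e_j}-u_i)^2+\varepsilon^{-1}\sum_iW(u_i),$$

$$k_{N,\varepsilon}(u):=\varepsilon N^{2-d}\sum_i\sum_{j=1}^d(u_{i+e_j}-u_i)^2+\varepsilon^{-1}N^{-d}\sum_iW(u_i).$$

Here $i$ runs over $(\mathbb Z/N\mathbb Z)^d$. We regard their description of the simultaneous limit $\varepsilon=N^{-\alpha}$, $N\to\infty$, as the main theorem of that paper. It is proved for $d=2$ and $W\in C^2$, under growth conditions, and has two parts.

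- If $\alpha>\beta$, where $\beta>0$ is a growth exponent of $W$ at its wells, then $h_{N,\varepsilon}$ Γ-converges to the anisotropic total variation, with compactness [8, Theorems 4.9, 4.10].
- If $0<\alpha<2/(q+3)$, where $q>0$ is the growth exponent of $W'$ at infinity, then $k_{N,\varepsilon}$ Γ-converges to $\sigma$ times the isotropic total variation, with compactness [8, Theorems 5.6, 5.7].

We prove the first part for all $\alpha>0$ and the second for all $0<\alpha<1$. The sequential limits of [8] follow from the same lemmas.

The closest other work is that of Braides and Yip [5]. They independently found the Γ-limit for a mesh much finer than, comparable to, and much coarser than the interface width. The wider ranges of $\alpha$ should therefore be credited to them, and our contribution is the proof. For finite elements see [4], for binary lattice energies [1], and for the Ambrosio-Tortorelli functional [3].

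### 1.3 The method and its sources

The continuum lower bound applies the chain rule to a primitive of $2\sqrt W$ [10, 11]. Finite differences have no chain rule, so [8] interpolates the grid function, estimates the change in energy, and invokes the continuum theorem. We stay on the grid. If $2\sqrt W$ is replaced by a Lipschitz minorant, the error in the chain rule is quadratic in the increment, and the Dirichlet term absorbs it.

For the upper bounds we average over translations of the grid. This device is known from Chambolle's discretization [6] of Gobbino's functionals [9], and is applied to a phase field energy in [7]. For $k_{N,\varepsilon}$ we also average over the levels of a mollification $v$ of the target function. The transition profile and the idea of choosing a good level are classical [10], [2, Theorem 3.42], and $(v-t)/|\nabla v|$ is a familiar substitute for the signed distance in level set methods. By averaging the diffuse energy itself over the level $t$, we never have to examine a level set.

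### 1.4 Structure of the paper

Section 2 fixes notation and proves two lemmas common to both scalings. Sections 3 and 4 prove the two parts of the main theorem. Section 5 records the sequential limits, and Section 6 compares the proof with earlier ones.

## 2. Setup

### 2.1 Grid notation and total variation

Throughout, $d\ge1$ and $N_n\to\infty$ are integers. Integrals and function spaces are over $\mathbb T^d$ unless stated otherwise. For $r\in\{1,2\}$ let $|\cdot|_r$ be the $\ell^r$ norm on $\mathbb R^d$ and $|\cdot|_{r'}$ its dual. Write $|\cdot|=|\cdot|_2$. The anisotropic ($r=1$) and isotropic ($r=2$) total variations are

$$TV_r(w):=\sup\Big\{\int w\operatorname{div}\xi:\ \xi\in C^1(\mathbb T^d;\mathbb R^d),\ |\xi|_{r'}\le1\Big\}.$$

Let $BV^b:=BV(\mathbb T^d;\{0,1\})$. Directly from the definition, $TV_r(w)=\int|\nabla w|_r$ for smooth $w$, and mollification does not increase $TV_r$. The only theorem about $BV$ that we quote is the compact embedding: *a sequence bounded in $L^1$ and in total variation has a subsequence converging in $L^1$* [2, Theorem 3.23].

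We identify grid functions with elements of $\mathcal A_N$, the space of functions that are constant on each cube $(i+[0,1)^d)/N$. For any $w\in L^1$ set

$$D_N^jw(x):=N\big(w(x+e_j/N)-w(x)\big),\qquad D_Nw:=(D_N^1w,\dots,D_N^dw).$$

We need three elementary facts. First, the derivative of $w\in\mathcal A_N$ consists of jumps across faces of area $N^{1-d}$, so

$$TV_1(w)=\int|D_Nw|_1\qquad\text{for }w\in\mathcal A_N. \tag{2.1}$$

Second, for $w\in BV$ and $w\in W^{1,2}$ respectively,

$$\int|D_Nw|_1\le TV_1(w),\qquad \int|D_Nw|^2\le\int|\nabla w|^2. \tag{2.2}$$

For smooth $w$ this is Jensen's inequality applied to $D^j_Nw(x)=\int_0^1\partial_jw(x+se_j/N)\,ds$. The general case follows by mollification.

Third, if $w_n\to w$ in $L^1$ and $\xi\in C^1(\mathbb T^d;\mathbb R^d)$, then

$$\int D_{N_n}w_n\cdot\xi\ \longrightarrow\ -\int w\operatorname{div}\xi. \tag{2.3}$$

Indeed, a translation moves the difference quotients onto $\xi$, where they converge uniformly.

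### 2.2 The functionals

We assume only that $W:\mathbb R\to[0,\infty)$ is continuous and vanishes exactly at $0$ and $1$. Compactness statements use in addition one of the conditions

$$(G_0)\quad\liminf_{|s|\to\infty}W(s)>0,\qquad\qquad (G_2)\quad\liminf_{|s|\to\infty}W(s)/s^2>0 .$$

Hypothesis $(W_1)$ of [8] implies $(G_0)$. Hypothesis $(W_2)$ of [8] implies $(G_2)$, and so does $(W_3)$ with $p\ge2$.

For every $w\in L^1$ define

$$H_{N,\varepsilon}(w):=\int\Big(\frac1N|D_Nw|^2+\frac{N^d}\varepsilon W(w)\Big),\qquad K_{N,\varepsilon}(w):=\int\Big(\varepsilon|D_Nw|^2+\frac1\varepsilon W(w)\Big).$$

On $\mathcal A_N$ these agree with $h_{N,\varepsilon}$ and $k_{N,\varepsilon}$. Outside $\mathcal A_N$ we set $h_{N,\varepsilon}=k_{N,\varepsilon}=+\infty$. In $H$ and $h$ we allow $\varepsilon=0$, reading $W(s)/0$ as $0$ at the wells and $+\infty$ elsewhere.

The limit functionals are

$$h_{\infty,0}:=TV_1,\qquad k_{\infty,0}:=\sigma\,TV_2\qquad\text{on }BV^b,$$

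and both equal $+\infty$ on $L^1\setminus BV^b$.

### 2.3 Γ-convergence

To show that $F_n$ Γ-converges to $F$ in both the $L^1$ and the $L^2$ topology, it suffices to check two conditions.

- **(LB)** If $u_n\to u$ in $L^1$, then $F(u)\le\liminf F_n(u_n)$.
- **(UB)** If $F(u)<\infty$, there are $u_n\to u$ in $L^2$ with $\limsup F_n(u_n)\le F(u)$.

The first lemma reduces (LB) and compactness to a single inequality. Call a Lipschitz function $\varphi:\mathbb R\to[0,1]$ with $\varphi(0)=0$ and $\varphi(1)=1$ a *ramp*.

**Lemma 2.1 (Ramps).** *Let $F_n:L^1\to[0,\infty]$ be infinite outside $\mathcal A_{N_n}$, and let $\int W(w)\le\delta_nF_n(w)$ whenever $F_n(w)<\infty$, where $\delta_n\to0$. Fix $r\in\{1,2\}$ and $c_0>0$. Suppose that for each $c\in(0,c_0)$ there is a ramp $\varphi$ such that, for all large $n$,*

$$c\int|D_{N_n}\varphi(w)|_r\le F_n(w)\qquad\text{for all }w\in\mathcal A_{N_n}. \tag{2.4}$$

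1. *If $u_n\to u$ in $L^1$ and $\liminf F_n(u_n)<\infty$, then $u\in BV^b$ and $c_0TV_r(u)\le\liminf F_n(u_n)$.*
2. *Let $\sup F_n(u_n)<\infty$. If $(G_2)$ holds or $\sup\|u_n\|_{L^\infty}<\infty$, then a subsequence converges in $L^2$ to an element of $BV^b$.*

**Proof.** (1) Pass to a subsequence along which $F_n(u_n)$ tends to its lower limit and $u_n\to u$ a.e. Fatou's lemma gives $\int W(u)=0$. Hence $u$ is binary, and $\varphi(u_n)\to\varphi(u)=u$ in $L^1$. For $|\xi|_{r'}\le1$, (2.3) and (2.4) give

$$c\int u\operatorname{div}\xi=-\lim c\int D_{N_n}\varphi(u_n)\cdot\xi\le\lim F_n(u_n).$$

Take the supremum over $\xi$ and $c$.

(2) Fix one $c$ and its ramp. By (2.1) and (2.4), the functions $\varphi(u_n)$ are bounded in $BV$. A subsequence converges in $L^1$, and so in $L^2$, because the values lie in $[0,1]$.

For each $\eta>0$ there is $C_\eta$ such that

$$|s-\varphi(s)|^2\le\eta+C_\eta W(s)$$

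for all values $s$ taken by the $u_n$. Indeed, the left side is at most $\eta$ near the wells. Away from the wells its ratio to $W$ is bounded on bounded sets, and also at infinity under $(G_2)$.

Since $\int W(u_n)\to0$, it follows that $u_n-\varphi(u_n)\to0$ in $L^2$. Thus the subsequence of $u_n$ converges in $L^2$, and its limit lies in $BV^b$ by (1). ∎

The second lemma shows that in (UB) we may ignore the requirement $u_n\in\mathcal A_{N_n}$.

**Lemma 2.2 (Sampling).** *Let $E_n$ be $H_{N_n,\varepsilon_n}$ or $K_{N_n,\varepsilon_n}$, with arbitrary $\varepsilon_n$. Suppose that $w_n\to u$ in $L^2$ and $A:=\limsup E_n(w_n)<\infty$. Then there are $u_n\in\mathcal A_{N_n}$ with $u_n\to u$ in $L^2$ and $\limsup E_n(u_n)\le A$.*

**Proof.** We work with Borel representatives. For $y\in Q:=[0,1)^d$ define

$$S_n^yf(x):=f\big((\lfloor N_nx\rfloor+y)/N_n\big),$$

with the integer part taken in each coordinate. This function is constant on grid cubes. As $y$ runs over $Q$, each sample point sweeps out its own cube. Hence

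$$\int_Q\int S_n^yf\,dx\,dy=\int f\qquad\text{for }f\ge0. \tag{2.5}$$

Sampling commutes with $D_{N_n}$ and with pointwise operations. Applying (2.5) to the integrand of $E_n(w_n)$ therefore gives

$$\int_QE_n(S_n^yw_n)\,dy=E_n(w_n).$$

Also by (2.5), the map $S_n$ that sends $f$ to $(x,y)\mapsto S_n^yf(x)$ is a linear isometry from $L^2$ into $L^2(\mathbb T^d\times Q)$. In the norm of the latter space,

$$\|S_nw_n-u\|\le\|w_n-f\|+\|S_nf-f\|+\|f-u\|.$$

For continuous $f$ the middle term tends to zero, and such $f$ are dense. So there are positive $\rho_n\to0$ with $\|S_nw_n-u\|\le\rho_n$.

A function cannot exceed its mean everywhere, so some $y=y_n$ satisfies

$$E_n(S_n^yw_n)+\rho_n^{-1}\|S_n^yw_n-u\|_{L^2}^2\le E_n(w_n)+\rho_n .$$

The functions $u_n:=S_n^{y_n}w_n$ have both required properties. ∎

## 3. Γ-limit for the graph based functional $h_{N,\varepsilon}$

**Theorem 3.1 (Γ-convergence).** *Let $\varepsilon_n\ge0$ and $\varepsilon_nN_n^{1-d}\to0$. Then $h_{N_n,\varepsilon_n}$ Γ-converges to $h_{\infty,0}$ in $L^1$ and in $L^2$.*

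**Theorem 3.2 (Compactness).** *Assume $(G_0)$ and $0\le\varepsilon_n\to0$. If $\sup h_{N_n,\varepsilon_n}(u_n)<\infty$, then a subsequence of $u_n$ converges in $L^2$ to an element of $BV^b$.*

The choice $\varepsilon_n=N_n^{-\alpha}$ gives [8, Theorems 4.9, 4.10]. The choice $\varepsilon_n=0$ gives [8, Theorems 4.2, 4.3].

**Lemma 3.3 (Lower bound).** *For each $c\in(0,1)$ there is a ramp $\varphi$ such that, whenever $\varepsilon N^{1-d}$ is small enough,*

$$c\int|D_N\varphi(w)|_1\le H_{N,\varepsilon}(w)\qquad\text{for all }w\in L^1 .$$

**Proof.** Let $I\subset(0,1)$ be a closed interval of length $\sqrt c$, and let $\mu:=\min_IW>0$. Let $\varphi$ be the ramp that is $0$ to the left of $I$, affine on $I$, and $1$ to the right of $I$. For all real $a,b$,

$$c\,|\varphi(b)-\varphi(a)|\le(b-a)^2+\frac{W(a)+W(b)}\mu. \tag{3.1}$$

To see this, note that the left side is at most $c$. If $a$ or $b$ lies in $I$, the right side is at least $1$. If they lie on opposite sides of $I$, then $(b-a)^2\ge c$. If they lie on the same side, the left side vanishes.

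Put $a=w(x)$ and $b=w(x+e_j/N)$, multiply by $N$, sum over $j$, and integrate:

$$c\int|D_N\varphi(w)|_1\le\frac1N\int|D_Nw|^2+\frac{2dN}\mu\int W(w).$$

The right side is at most $H_{N,\varepsilon}(w)$ once $\varepsilon N^{1-d}\le\mu/(2d)$. ∎

**Proof of Theorem 3.1.** By Lemma 3.3, Lemma 2.1 applies with $r=1$, $c_0=1$ and $\delta_n=\varepsilon_nN_n^{-d}$. This gives (LB).

If $u\in BV^b$, then $W(u)=0$ and $|D^j_Nu|\in\{0,N\}$. By (2.2),

$$H_{N,\varepsilon}(u)=\int|D_Nu|_1\le TV_1(u).$$

Lemma 2.2 with $w_n=u$ gives (UB). ∎

**Proof of Theorem 3.2.** At every node, $W((u_n)_i)\le\varepsilon_nh_{N_n,\varepsilon_n}(u_n)$, and the right side tends to zero. By $(G_0)$ the $u_n$ are uniformly bounded, so Lemma 2.1(2) applies. ∎

**Remark 3.4.** This argument also repairs a step in [8]. The proof of Lemma 4.6 there bounds the $L^1$ error of an inner grid approximation by the perimeter times $N^{-2}$. That bound fails for the strip $[0,\frac12]\times\mathbb T$ and odd $N>4$, where the error is $1/(2N)$. Lemma 2.2 needs no rate of approximation.

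## 4. Γ-limit for the discretized functional $k_{N,\varepsilon}$

### 4.1 Γ-convergence and compactness

**Theorem 4.1 (Γ-convergence).** *Let $0<\varepsilon_n\to0$ and $N_n\varepsilon_n\to\infty$. Then $k_{N_n,\varepsilon_n}$ Γ-converges to $k_{\infty,0}$ in $L^1$ and in $L^2$.*

**Theorem 4.2 (Compactness).** *Assume in addition $(G_2)$. If $\sup k_{N_n,\varepsilon_n}(u_n)<\infty$, then a subsequence of $u_n$ converges in $L^2$ to an element of $BV^b$.*

With $\varepsilon_n=N_n^{-\alpha}$ and $0<\alpha<1$, these contain [8, Theorems 5.6, 5.7].

**Lemma 4.3 (Lower bound).** *For each $c\in(0,\sigma)$ there is a ramp $\varphi$ such that, whenever $N\varepsilon$ is large enough,*

$$c\int|D_N\varphi(w)|\le K_{N,\varepsilon}(w)\qquad\text{for all }w\in L^1 .$$

**Proof.** Fix $\theta\in(c/\sigma,1)$. The function $f:=2\theta\sqrt W\,\mathbf 1_{[0,1]}$ is continuous and has integral $\theta\sigma>c$. It is the increasing limit, as $L\to\infty$, of the $L$-Lipschitz functions $s\mapsto\inf_\tau\{f(\tau)+L|s-\tau|\}$. Scaling one of these down gives an $L$-Lipschitz function $\psi$ with $0\le\psi\le f$ and $\int_0^1\psi=c$.

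Define the ramp $\varphi(s):=c^{-1}\int_0^s\psi$. Between any two numbers $a$ and $b$ we have $\psi\le\psi(a)+L|b-a|$. Therefore

$$c\,|\varphi(b)-\varphi(a)|\le\Big(2\theta\sqrt{W(a)}+L|b-a|\Big)|b-a| . \tag{4.1}$$

Put $a=w(x)$ and $b=w(x+e_j/N)$, and multiply by $N$. Inside the bracket use $|b-a|\le|D_Nw(x)|/N$, a bound independent of $j$. Taking the Euclidean norm over $j$ gives

$$c\,|D_N\varphi(w)|\le2\theta\sqrt{W(w)}\,|D_Nw|+\frac LN|D_Nw|^2\le\Big(\theta+\frac L{N\varepsilon}\Big)\Big(\varepsilon|D_Nw|^2+\frac1\varepsilon W(w)\Big).$$

The first factor on the right is at most $1$ once $N\varepsilon\ge L/(1-\theta)$. Integrate. ∎

The next lemma is the upper bound of the continuum theorem. We prove it directly for all $u\in BV^b$.

**Lemma 4.4 (Upper bound).** *Let $u\in BV^b$ and $0<\varepsilon_n\to0$. There are Lipschitz functions $w_n\to u$ in $L^2$ with $\limsup F^{GL}_{\varepsilon_n}(w_n)\le\sigma\,TV_2(u)$.*

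**Proof.** Fix $\eta>0$. Mollify $u$ to obtain a smooth $v:\mathbb T^d\to[0,1]$ with $\|v-u\|_{L^1}\le\eta^2$. The function $g:=(|\nabla v|^2+\eta^2)^{1/2}$ is smooth and positive, and

$$\int g\le TV_2(u)+\eta .$$

Let $P:[0,\ell]\to[0,1]$ be the inverse of the map $s\mapsto\int_0^s(\sqrt W+\eta)^{-1}$ on $[0,1]$. Extend $P$ by $0$ to the left and by $1$ to the right. Then $P$ is Lipschitz, and $P'=\sqrt{W(P)}+\eta$ on $(0,\ell)$. Consequently

$$W(P)\le(P')^2\ \text{ on }\mathbb R\setminus\{0,\ell\},\qquad 2\int_{\mathbb R}(P')^2=2\int_0^1(\sqrt W+\eta)=\sigma+2\eta .$$

For $t\in[0,1]$ define

$$z_t:=\frac{v-t}{\varepsilon g},\qquad w_t:=P(z_t).$$

We estimate the mean over $t$ of the energy of $w_t$ and of its distance to $u$.

*Energy.* We have $\varepsilon\nabla z_t=\nabla v/g-\varepsilon z_t\nabla g/g$. Where $0<z_t<\ell$, this vector has length at most $1+C\varepsilon$, with $C:=\ell\max(|\nabla g|/g)$. Outside $[0,\ell]$, both $P'$ and $W(P)$ vanish. So for each $x$ and all but at most two values of $t$,

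$$\varepsilon|\nabla w_t|^2+\frac1\varepsilon W(w_t)\le\frac2\varepsilon(1+C\varepsilon)^2P'(z_t)^2 .$$

Integrate first in $t$, substituting $|dt|=\varepsilon g(x)\,|dz|$, and then in $x$:

$$\int_0^1F^{GL}_\varepsilon(w_t)\,dt\le(1+C\varepsilon)^2(\sigma+2\eta)\int g . \tag{4.2}$$

*Distance.* The value $w_t(x)\in[0,1]$ equals $0$ for $t\ge v(x)$ and equals $1$ for $t\le v(x)-\ell\varepsilon g(x)$. Thus $\int_0^1|w_t(x)-u(x)|\,dt$ is at most $v(x)$ if $u(x)=0$, and at most $1-v(x)+\ell\varepsilon g(x)$ if $u(x)=1$. It follows that

$$\int_0^1\|w_t-u\|_{L^1}\,dt\le\eta^2+\ell\varepsilon\int g . \tag{4.3}$$

By (4.2) and (4.3), there is $\bar\varepsilon(\eta)>0$ such that for each $\varepsilon<\bar\varepsilon(\eta)$ some $t$ satisfies

$$F^{GL}_\varepsilon(w_t)+\eta^{-1}\|w_t-u\|_{L^1}\le B_\eta:=(\sigma+2\eta)\big(TV_2(u)+\eta\big)+2\eta .$$

Choose $\eta_n\to0$ so slowly that $\varepsilon_n<\bar\varepsilon(\eta_n)$ for large $n$, and call the resulting functions $w_n$. Then $F^{GL}_{\varepsilon_n}(w_n)\le B_{\eta_n}\to\sigma\,TV_2(u)$, and

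$$\|w_n-u\|_{L^2}^2\le\|w_n-u\|_{L^1}\le\eta_nB_{\eta_n}\to0 .\qquad∎$$

**Proof of Theorems 4.1 and 4.2.** By Lemma 4.3, Lemma 2.1 applies with $r=2$, $c_0=\sigma$ and $\delta_n=\varepsilon_n$. This gives (LB) and compactness. By (2.2), the functions of Lemma 4.4 satisfy $K_{N_n,\varepsilon_n}(w_n)\le F^{GL}_{\varepsilon_n}(w_n)$. Lemma 2.2 then gives (UB). ∎

This completes the proof of the main theorem.

### 4.2 The range of $\alpha$

Section 7 of [8] asks whether the range for $k_{N,N^{-\alpha}}$ extends to $0<\alpha<1$. Theorems 4.1 and 4.2 show that it does, in agreement with [5]. No condition on $W'$ and no a priori $L^\infty$ bound is needed.

The hypothesis $N_n\varepsilon_n\to\infty$ enters only through Lemma 4.3, and the example of [8, Section 5.3] shows that it cannot be weakened. Rounding the half torus to the grid gives a binary function of energy $2N\varepsilon$, whereas $k_{\infty,0}$ assigns the half torus the value $2\sigma$. So (LB) fails if $\liminf N_n\varepsilon_n<\sigma$. Multiplying $W$ by a constant makes $\sigma$ arbitrarily large, so the conclusion of Theorem 4.1 holds for all $W$ only if $N_n\varepsilon_n\to\infty$.

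## 5. Sequential Γ-limits

We add the limits in which one parameter is held fixed. The first is [8, Theorems 5.2, 5.3]. Set $F^{GL}_\varepsilon=+\infty$ outside $W^{1,2}$.

**Theorem 5.1 (Fixed $\varepsilon$).** *For $\varepsilon>0$, $k_{N_n,\varepsilon}$ Γ-converges to $F^{GL}_\varepsilon$ in $L^1$ and in $L^2$. Under $(G_2)$, every sequence with $\sup k_{N_n,\varepsilon}(u_n)<\infty$ has a subsequence converging in $L^2$ to an element of $W^{1,2}$.*

**Proof.** For (UB), apply (2.2) and Lemma 2.2 with $w_n=u$.

For (LB) we may assume that the energies converge to a finite limit and that $u_n\to u$ a.e. By (2.3),

$$\Big|\int u\operatorname{div}\xi\Big|\le\|\xi\|_{L^2}\liminf\|D_{N_n}u_n\|_{L^2}.$$

Hence $u\in W^{1,2}$ and $\|\nabla u\|_{L^2}\le\liminf\|D_{N_n}u_n\|_{L^2}$. Fatou's lemma handles the potential term.

Under $(G_2)$, a bound on the energy bounds $u_n$ and $D_{N_n}u_n$ in $L^2$. We have

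$$D^j_N(w^2)=\big(w+w(\cdot+e_j/N)\big)D^j_Nw,$$

so (2.1) and the Cauchy-Schwarz inequality bound both $u_n$ and $u_n^2$ in $BV$. Along a subsequence, $u_n\to u$ and $u_n^2\to u^2$ in $L^1$ and a.e. Then $u_n\rightharpoonup u$ in $L^2$ with convergent norms, so the convergence is strong. By (LB), $u\in W^{1,2}$. ∎

The second is [8, Theorems 3.1, 3.2]. Its original proof is already immediate, and we recall it only for completeness. On a finite graph with $m$ nodes and weights $\omega_{ij}\ge0$, and for $\chi>0$, let

$$f_\varepsilon(u):=\chi\sum_{i,j}\omega_{ij}(u_i-u_j)^2+\varepsilon^{-1}\sum_iW(u_i).$$

Let $f_0(u):=\chi\sum_{i,j}\omega_{ij}|u_i-u_j|$ for $u\in\{0,1\}^m$, and $f_0:=+\infty$ elsewhere.

**Theorem 5.2 (Fixed graph).** *As $\varepsilon_n\to0$, $f_{\varepsilon_n}$ Γ-converges to $f_0$ on $\mathbb R^m$. Under $(G_0)$, every sequence of bounded energy has a subsequence converging to a binary vector.*

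**Proof.** Bounded energy forces $W((u_n)_i)\to0$ for each $i$. So every cluster point is binary, and under $(G_0)$ the sequence is bounded. The first sum in $f_\varepsilon$ is continuous and equals $f_0$ on binary vectors. This gives the lower bound, and constant sequences give the upper bound. ∎

## 6. Discussion and open questions

The table lists what replaces each step of the original proof.

| Step | In [8] | Here |
|---|---|---|
| $h$: lower bound, compactness | Rates of approach to the wells, splitting of the edge sum | Inequality (3.1) |
| $h$: upper bound | Inner approximation, extremal vector fields | Sampling $u$ itself |
| $k$: lower bound, compactness | $L^\infty$ estimate, bilinear interpolation, bounds on $W'$, continuum theorem | Inequality (4.1) |
| $k$: upper bound | Smooth sets, continuum recovery sequence, discretization errors | Averaging over levels, then sampling |

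As we recall it, the fine mesh regime in [5] is also treated by comparison with the continuum energy of an interpolant. We did not have the full text of [5] at hand, so the itemized comparison is with [8] only. Any proof along that route needs the continuum theorem and, on top of it, an estimate of the interpolation error. In the present proof the entire cost of the grid for $k_{N,\varepsilon}$ is the term $L|b-a|$ in (4.1) and the sampling lemma. The continuum ingredient, Lemma 4.4, also dispenses with the usual tools: Sard's theorem, the coarea formula, the signed distance function, and tubular neighborhoods.

Fidelity terms $\lambda\|u-f_n\|^p_{L^p}$, with $\lambda>0$, $p\in\{1,2\}$ and data $f_n\to f$ in $L^p$, converge along $L^p$ convergent sequences. They can therefore be added to the grid functionals in that topology. We have not treated the mass constrained variants or the nonlocal means functional of [8], which are separate results.

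When $N\varepsilon$ tends to a positive constant, the limit interpolates between the isotropic and anisotropic ones [5]. Lemma 2.2 still applies in that regime, but the error term in (4.1) is no longer small. We do not know whether the sharp lower bound there follows from a comparably simple local inequality.

## References

[1] R. Alicandro, A. Braides, and M. Cicalese, *Phase and anti-phase boundaries in binary discrete systems: a variational viewpoint,* Netw. Heterog. Media, 1 (2006), 85–107.

[2] L. Ambrosio, N. Fusco, and D. Pallara, "Functions of Bounded Variation and Free Discontinuity Problems", Oxford University Press, Oxford, 2000.

[3] A. Bach, A. Braides, and C. I. Zeppieri, *Quantitative analysis of finite-difference approximations of free-discontinuity problems,* arXiv:1807.05346.

[4] G. Bellettini, M. Paolini, and C. Verdi, *Γ-convergence of discrete approximations to interfaces with prescribed mean curvature,* Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl., 1 (1990), 317–328.

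[5] A. Braides and N. K. Yip, *A quantitative description of mesh dependence for the discretization of singularly perturbed nonconvex problems,* SIAM J. Numer. Anal., 50 (2012), 1883–1898.

[6] A. Chambolle, *Finite-differences discretizations of the Mumford-Shah functional,* M2AN Math. Model. Numer. Anal., 33 (1999), 261–288.

[7] V. Crismale, G. Scilla, and F. Solombrino, *A derivation of Griffith functionals from discrete finite-difference models,* arXiv:2001.00480.

[8] Y. van Gennip and A. L. Bertozzi, *Γ-convergence of graph Ginzburg-Landau functionals,* Adv. Differential Equations, 17 (2012), 1115–1180; arXiv:1204.5220.

[9] M. Gobbino, *Finite difference approximation of the Mumford-Shah functional,* Comm. Pure Appl. Math., 51 (1998), 197–228.

[10] L. Modica, *The gradient theory of phase transitions and the minimal interface criterion,* Arch. Rational Mech. Anal., 98 (1987), 123–142.

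[11] L. Modica and S. Mortola, *Un esempio di Γ-convergenza,* Boll. Un. Mat. Ital. B (5), 14 (1977), 285–299.
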